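# A short proof of Groenevelt's decomposition theorem for $\mathcal U_q(\mathfrak{su}(1,1))$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Groenevelt decomposed the representation $(\pi^-\otimes\pi^+)\oplus(\pi^{\rm S}\otimes\pi^{\rm S})$ of $\mathcal U_q(\mathfrak{su}(1,1))$, with big $q$-Jacobi functions as Clebsch–Gordan coefficients. His proof rests on the Koelink–Stokman spectral analysis of an unbounded $q$-difference operator. We prove the theorem, for all parameters and with the explicit intertwiner, by letting one parameter of the Askey–Wilson polynomials tend to $-\infty$.

## 1. Introduction

**What was known.** The theorem is [G, Theorem 3.1]. As noted there, the decomposition itself had been announced earlier. The proof in [G] identifies the Casimir operator with a $q$-difference operator, and then quotes the fact that the big $q$-Jacobi functions form an orthonormal basis of a certain space $L^2(\nu)$. This fact is the hard part, because polynomials are not dense in $L^2(\nu)$.

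The only proof of it that I know occupies Sections 2–9 of Koelink and Stokman [KS1]. It constructs a self-adjoint extension by matching conditions at the origin. It then finds further ${}_3\varphi_2$ eigenfunctions and their connection coefficients, continues the asymptotically free eigenfunction across the origin, and computes the spectral resolution from the Green function. A limit from the Askey–Wilson *function* transform is described in [KS2, §5.1], but only formally.

**What is new.** We obtain the whole basis, including its non-polynomial part, as a limit of one family of orthonormal polynomials. Take Askey–Wilson polynomials in base $q^2$ whose fourth parameter is a negative multiple of $q^{-2N}$, and let $N\to\infty$.

- Degrees near $0$ give the summand $\pi^-\otimes\pi^+$.
- Degrees near $N$ give the summand $\pi^{\rm S}\otimes\pi^{\rm S}$.
- Two short estimates show that the other degrees contribute nothing, which gives completeness.

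One termwise first-order identity then gives the action of the generators, including the phases left undetermined in [G].

The only result on special functions that we quote is the classical orthogonality and recurrence of the Askey–Wilson polynomials. Their measure has compact support and their Jacobi matrix is bounded. We need no self-adjoint extension, second solution, $c$-function, Green function or ${}_3\varphi_2$ transformation. The other theorems of [G] concern different representations and are not treated here.

**Credit.** Deriving orthogonality relations by limits is an established method [KSw, SK, CKK]. The fixed-degree limit to the continuous dual $q^{-1}$-Hahn polynomials is standard. The splitting of a $q$-quadratic lattice into two geometric sequences of opposite sign is borrowed from Koornwinder's limit from $q$-Racah to big $q$-Jacobi polynomials [K]. The last estimate in Section 3 is the usual commutator bound on the spreading of a wave packet.

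## 2. Statement

Fix $0<q<1$. Put $Q=q^2$, $\kappa=q^{-1}-q$ and $\mathbb N=\{0,1,\dots\}$.

### Representations

The algebra $\mathcal U_q$ has generators $K^{\pm1},E,F$, with
$$KE=qEK,\quad KF=q^{-1}FK,\quad [E,F]=\frac{K^2-K^{-2}}{q-q^{-1}},\quad K^*=K,\quad E^*=-F .$$
It acts on tensor products through $\Delta K=K\otimes K$ and $\Delta Y=K\otimes Y+Y\otimes K^{-1}$ for $Y=E,F$.

Each of the five standard series has an orthonormal basis of weight vectors $|\mu\rangle$ with
$$K|\mu\rangle=q^\mu|\mu\rangle,\qquad \kappa E|\mu\rangle=s(\mu)|\mu+1\rangle,\qquad \kappa F|\mu\rangle=-s(\mu-1)|\mu-1\rangle, \tag{1}$$
where
$$s(\mu)=s(-\mu-1)=\sqrt{q^{2\mu+1}+q^{-2\mu-1}-\lambda}.$$
The Casimir element acts by $(\lambda-2)/\kappa^2$. The values of $\lambda$ and the weights are as follows.

| series | $\lambda$ | weights $\mu$ |
|---|---|---|
| $\pi^\pm_k$ | $q^{2k-1}+q^{1-2k}$ | $\pm(k+n),\ n\in\mathbb N$ |
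| $\pi^{\rm P}_{\rho,\delta}$ | $q^{2i\rho}+q^{-2i\rho}$ | $\delta+n,\ n\in\mathbb Z$ |
| $\pi^{\rm C}_{\ell,\delta}$ | $q^{2\ell+1}+q^{-2\ell-1}$ | $\delta+n,\ n\in\mathbb Z$ |
| $\pi^{\rm S}_{\sigma,\delta}$ | $-q^{2\sigma}-q^{-2\sigma}$ | $\delta+n,\ n\in\mathbb Z$ |

The vector $|\mu\rangle$ is the $e_n$ of [G], except in $\pi^-_k$, where it is $(-1)^ne_n$.

### Big $q$-Jacobi functions

Write $(z)_n=\prod_{j=0}^{n-1}(1-zQ^j)$ and $\theta(z)=(z,Q/z)_\infty$, so that $\theta(Qz)=-\theta(z)/z$. Several arguments, or an exponent $\pm$, denote a product. A function invariant under $\gamma\mapsto\gamma^{-1}$ is regarded as a function of $\lambda=\gamma+\gamma^{-1}$.

Let
$$a,b,c,t>0,\qquad ab,\ ac,\ bc<1. \tag{2}$$
Define
$$X=Q^{\mathbb N}\cup(-tQ^{\mathbb Z}),\qquad h(x)=\frac{(Qx,bcx)_\infty}{(abx,acx)_\infty},\qquad w(x)=|x|\frac{h(x)}{h(1)} .$$
The function $h$ is continuous and positive on $(-\infty,1]$. The big $q$-Jacobi function is
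$$\Phi(x)=\sum_{k\ge0}\frac{(a\gamma^{\pm1})_k}{(Q,ab,ac)_k}\prod_{j=0}^{k-1}bc\,(x-Q^j),\qquad |x|<\frac1{bc}, \tag{3}$$
continued analytically along the negative axis. (Step 2 below shows that the continuation exists.) For $x\in X$ put $\phi_x=\sqrt{w(x)}\,\Phi(x)$, a function of $\lambda$. Note that $\phi_1=1$.

Next put
$$v(\gamma)=(Q,ab,ac,bc)_\infty\frac{\theta(-abt,-act,-bct)}{\theta(-t,-abct\gamma^{\pm1})}\,\frac{(\gamma^{\pm2})_\infty}{(a\gamma^{\pm1},b\gamma^{\pm1},c\gamma^{\pm1})_\infty}.$$
Let $\Gamma$ be the set of points of modulus $>1$ in $\{a,b,c\}Q^{\mathbb N}\cup(-abct)^{-1}Q^{\mathbb Z}$.

Every $\gamma\in\Gamma$ is a simple pole of $v$. Indeed, by (2), exactly one factor of the denominator vanishes there, unless $\gamma^2\in Q^{\mathbb Z}$. In that case the numerator and the denominator each have one more simple zero. Define a measure $\nu$ on the real $\lambda$-line by
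$$\int f\,d\nu=\frac1{2\pi}\int_0^\pi (fv)(e^{i\vartheta})\,d\vartheta+\sum_{\gamma\in\Gamma}f(\gamma)\operatorname*{Res}_{z=\gamma}\frac{v(z)}z . \tag{4}$$

As usual, a mass with $\gamma^2\in Q^{\mathbb Z}$ is defined by continuity in the parameters. This amounts to halving the residue. To see this, let $\gamma^2\in\zeta Q^{\mathbb Z}$ with $\zeta$ near $1$, and put $z=\gamma u$. The three factors just mentioned give $\frac{1-\zeta u^2}{(1-\zeta u)(1-1/u)}$, whose residue at $u=1$ is $1$ for $\zeta\ne1$ and $2$ for $\zeta=1$.

### The theorem

Let $k_1,k_2>0$ and $\varepsilon\in\mathbb R$, and consider
$$\mathcal T=\big(\pi^-_{k_1}\otimes\pi^+_{k_2}\big)\oplus\big(\pi^{\rm S}_{k_1-\frac12,\,-\varepsilon-k_1}\otimes\pi^{\rm S}_{k_2-\frac12,\,\varepsilon+k_2}\big).$$
Put $\delta=k_2-k_1$ and $t=Q^\varepsilon$. Write $x\in X$ as $Q^n$ or $-tQ^n$, and let $|x|=Q^l$. For $p\ge0$ define
$$\begin{aligned}f_{p,x}&=(-1)^n(\operatorname{sgn}x)^p\,|-k_1-l-p\rangle\otimes|k_2+l\rangle,\\ f_{-p,x}&=(-1)^n(\operatorname{sgn}x)^p\,|-k_1-l\rangle\otimes|k_2+l+p\rangle,\end{aligned} \tag{5}$$
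in the first summand if $x>0$ and in the second if $x<0$. For each $p\in\mathbb Z$, the $f_{p,x}$ form an orthonormal basis of the space of weight $\delta-p$. The domain of $\mathcal T$ is the linear span $\mathcal A$ of all these vectors.

Let $\phi_{p,x}$ and $\nu_p$ be $\phi_x$ and $\nu$ for the parameters
$$b=q^{2k_1+2k_2-1},\qquad (a,c)=\begin{cases}(q^{1-2\delta+2p},\,q^{1+2\delta}),&p\ge0,\\ (q^{1+2\delta-2p},\,q^{1-2\delta}),&p\le0.\end{cases} \tag{6}$$
These satisfy (2). At $p=0$ the two choices differ by $a\leftrightarrow c$, which changes nothing by the Proposition in Section 3.

Put $\sigma_j=k_1+k_2+\varepsilon+\frac12+j$ and
$$\Pi=\int^{\oplus}_{(0,\,\pi/(2|\ln q|))}\pi^{\rm P}_{\rho,\delta}\,d\rho\ \oplus\bigoplus_{j\in\mathbb Z,\ \sigma_j>0}\pi^{\rm S}_{\sigma_j,\delta}\ \oplus\ \Pi_0,$$
where
$$\Pi_0=\begin{cases}0,&|\delta|\le\frac12,\ k_1+k_2\ge\frac12,\\ \pi^{\rm C}_{-k_1-k_2,\,\delta},&k_1+k_2<\frac12,\\ \bigoplus_{j\in\mathbb N,\ \delta-j>1/2}\ \pi^+_{\delta-j},&\delta>\frac12,\\ \bigoplus_{j\in\mathbb N,\ -\delta-j>1/2}\ \pi^-_{-\delta-j},&\delta<-\frac12.\end{cases}$$

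The constituents of $\Pi$ have distinct values of $\lambda$. Let $\omega$ be the measure on these values that equals $d\rho$ on $(-2,2)$ and counting measure elsewhere. Let $\Sigma_p$ be the set of $\lambda$ whose constituent contains the weight $\delta-p$. The space of weight $\delta-p$ in $\Pi$ is then $L^2(\Sigma_p,\omega)\,|\delta-p\rangle$, and $\Pi$ acts by (1), pointwise in $\lambda$.

**Theorem** (Groenevelt). *The representation $\mathcal T$ is unitarily equivalent to $\Pi$. More precisely,*
$$If_{p,x}=\phi_{p,x}\sqrt{d\nu_p/d\omega}\ |\delta-p\rangle \tag{7}$$
*defines a unitary operator, and $I\,\mathcal T(Y)f=\Pi(Y)If$ for all $Y\in\mathcal U_q$ and $f\in\mathcal A$.*

Here $d\nu_p/d\omega$ equals $\pi^{-1}|\ln q|\,v(q^{2i\rho})$ on the principal series, and equals the mass in (4) on each discrete summand.

**Comparison with [G].** Our $a,b,c,x,w(x)$ are the $1/a,1/b,1/c,-y,1/N_y$ of [G]. Formula (7) is the intertwiner of [G], with signs chosen so that $E$ and $F$ are intertwined exactly. We have included the constant $\pi^{-1}|\ln q|$ and corrected two misprints. The constant factor of $v$ is printed inverted in [G] (ours agrees with [KS2, §3.1]), and $e_{p+n}$ should read $e_{n-p}$ in the definition of $f^+_{p,n}$.

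## 3. The orthonormal basis

**Proposition.** *Assume (2). Then $\nu$ is a probability measure and $\{\phi_x\}_{x\in X}$ is an orthonormal basis of $L^2(\nu)$. Each $\phi_x$ is symmetric in $a,b,c$, and $\lambda\phi_x\in L^2(\nu)$.*

We use the following classical facts ([AW, Theorem 2.5], [KLS, §14.1]).

**Askey–Wilson polynomials.** Assume (2) and let $d<0$, so that all pairwise products of $a,b,c,d$ are less than $1$. Apply the recipe (4) to the weight
$$v^{\rm AW}(\gamma)=\frac{(Q,ab,ac,ad,bc,bd,cd)_\infty}{(abcd)_\infty}\,\frac{(\gamma^{\pm2})_\infty}{(a\gamma^{\pm1},b\gamma^{\pm1},c\gamma^{\pm1},d\gamma^{\pm1})_\infty}$$
and the finitely many points of modulus $>1$ in $\{a,b,c,d\}Q^{\mathbb N}$. The result is a compactly supported probability measure. Its orthogonal polynomials in $\lambda$ are
$$P_n=\sum_{k\ge0}\frac{(Q^{-n},abcdQ^{n-1},a\gamma^{\pm1})_k}{(Q,ab,ac,ad)_k}Q^k ,$$
with squared norms $1/w_n$, where
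$$w_n=\frac{1-abcdQ^{2n-1}}{1-abcd/Q}\,\frac{(abcd/Q,ab,ac,ad)_n}{a^{2n}(Q,bc,bd,cd)_n}.$$
They satisfy
$$(\lambda-a-a^{-1})P_n=A_n(P_{n+1}-P_n)+B_n(P_{n-1}-P_n), \tag{8}$$
where
$$A_n=\frac{(1-abQ^n)(1-acQ^n)(1-adQ^n)(1-abcdQ^{n-1})}{a(1-abcdQ^{2n-1})(1-abcdQ^{2n})},$$
$$B_n=\frac{a(1-Q^n)(1-bcQ^{n-1})(1-bdQ^{n-1})(1-cdQ^{n-1})}{(1-abcdQ^{2n-2})(1-abcdQ^{2n-1})}.$$

The polynomials $\psi_n=\sqrt{w_n}P_n$ form an orthonormal basis, by Weierstrass's theorem. In this basis, multiplication by $\lambda$ is a bounded symmetric tridiagonal matrix $J$. Its diagonal entries are $a+a^{-1}-A_n-B_n$ and its off-diagonal entries are $\sqrt{A_nB_{n+1}}$.

**Proof of the Proposition.** For $N\in\mathbb N$ take
$$\tau=tQ^N,\qquad d=-\frac{Q}{abc\,\tau},$$
and call the Askey–Wilson measure $m_N$. We suppress $N$ in the rest of the notation, and let $N\to\infty$.

### Step 1. The measures converge

The theta quotient in $v$ is invariant under $t\mapsto Qt$, so we may replace $t$ by $\tau$ in it. Writing out $\theta(z)=(z,Q/z)_\infty$ and cancelling gives
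$$v^{\rm AW}=r_Nv,\qquad r_N=\frac{(-\tau,-abc\tau\gamma^{\pm1})_\infty}{(-ab\tau,-ac\tau,-bc\tau)_\infty}.$$
The mass points of $m_N$ lie in $\Gamma$. The other points of $\Gamma$ have the form $dQ^{-k}$ with $k\ge1$, and $r_N$ vanishes there. Hence
$$m_N=r_N\,\nu,\qquad r_N\to1\ \text{ locally uniformly in }\lambda. \tag{9}$$
In particular, $\nu$ is positive and locally finite.

### Step 2. The polynomials converge

Attach to the degree $n$ the two numbers
$$\xi=Q^n,\qquad \eta=-tQ^{N-n},\qquad\text{so that}\quad \xi\eta=-\tau,\quad abcdQ^{n-1}=1/\eta .$$
In these variables the Askey–Wilson data become
$$A_n=S(\xi,\eta),\quad B_n=S(\eta,\xi),\qquad S(\xi,\eta)=\frac{(1-ab\xi)(1-ac\xi)(1-\eta)(Q-bc\eta)}{abc\,(\xi-\eta)(Q\xi-\eta)}, \tag{10}$$
$$w_n=\frac{(\xi-\eta)\,h(\xi)\,h(\eta)}{(1+\tau)\,h(1)\,h(-\tau)}, \tag{11}$$
$$P_n=\sum_{k\ge0}\frac{(a\gamma^{\pm1})_k}{(Q,ab,ac)_k}\prod_{j=0}^{k-1}\frac{Q^{j+1}\cdot bc(\xi+\eta-Q^j)+bc\tau\cdot Q}{Q^{j+1}+bc\tau}. \tag{12}$$
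Formulas (10) and (12) are direct substitutions. For (11), apply
$$(Q/u)_n=(-u)^{-n}Q^{n(n+1)/2}\,(uQ^{-n})_\infty/(u)_\infty$$
to the four shifted factorials containing $d$, with $u=-Q\tau,-bc\tau,-ac\tau,-ab\tau$.

The $j$-th factor in (12) is a convex combination of $bc(\xi+\eta-Q^j)$ and $Q$. If $|\xi+\eta|\le1$, its modulus is at most $\max(bc,Q)(1+Q^j)$. The series is then dominated by a convergent geometric series, and
$$|P_n(\lambda)|\le C_R\qquad\text{if }|\xi+\eta|\le1,\ |\lambda|\le R, \tag{13}$$
with $C_R$ independent of $n$ and $N$.

For $x\in X$ and large $N$, define a degree $n(x)$ by
$$n(Q^k)=k,\qquad n(-tQ^k)=N-k .$$
For $n=n(x)$, the pair $(\xi,\eta)$ tends to $(x,0)$ if $x>0$ and to $(0,x)$ if $x<0$. So $w_{n(x)}\to w(x)$ by (11). If $|x|\le1$, dominated convergence in (12) gives $P_{n(x)}\to\Phi(x)$, locally uniformly in $\lambda$.

To reach $x<-1$ we use the recurrence. By (10), for small $x\in X$ of either sign, (8) tends to
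$$(\lambda-a-a^{-1})\Phi(x)=S(x,0)\big(\Phi(Qx)-\Phi(x)\big)+S(0,x)\big(\Phi(x/Q)-\Phi(x)\big).$$
Multiply by $x^2$. Since $X$ accumulates at $0$, the identity theorem shows that this equation holds for all small $x$. Since $S(0,x)\ne0$ for $x<0$, it continues $\Phi$ analytically along the negative axis. Solving (8) for $P_{n+1}$ now carries the convergence from $Qx$ and $x$ to $x/Q$. By induction,
$$\psi_{n(x)}\to\phi_x\quad\text{locally uniformly in }\lambda,\text{ for every }x\in X. \tag{14}$$

The measure $m_N$ is symmetric in $a,b,c$, and $\psi_n$ has positive leading coefficient because all $A_n>0$. So $\psi_n$ is symmetric in $a,b,c$, and hence so is $\phi_x$.

### Step 3. Orthonormality

The integral $\int\lambda^2\psi_n^2\,dm_N$ is the sum of the squares of the entries in row $n$ of $J$. For $n=n(x)$ these entries converge, by (10). Hence
$$\int\lambda^2\psi_{n(x)}^2\,dm_N\le C_x^2, \tag{15}$$
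with $C_x$ independent of $N$. By Fatou's lemma, $\phi_x\in L^2(\nu)$ and $\|\lambda\phi_x\|\le C_x$.

Suppose that continuous functions $g_N$ converge locally uniformly to $g$, and that $\int|g_N|^2dm_N\le1$. Then
$$\int g_N\,\psi_{n(x)}\,dm_N\to\int g\,\phi_x\,d\nu. \tag{16}$$
Indeed, the integrals over $[-R,R]$ converge by (9) and (14). On both sides the remainder is at most $C_x/R$, by Cauchy–Schwarz and Fatou.

Taking $g_N=\psi_{n(x')}$ shows that the $\phi_x$ are orthonormal. Since $\phi_1=1$, the measure $\nu$ has total mass $1$.

### Step 4. Completeness

Fix $y\in\mathbb R$ and put $z_n=\int e^{iy\lambda}\psi_n\,dm_N$, so that $\sum_n|z_n|^2=1$. Take an integer $L\ge1$ with $tQ^L\le1$, and let $N>2L$.

The degrees with $n\le L$ or $|n-N|\le L$ are the $n(x)$ for $x$ in a finite subset of $X$ that does not depend on $N$. We bound the contribution of the other degrees. The constants $C,C_R$ below do not depend on $N$ or $L$.

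*Degrees $L<n<N-L$.* Here $\xi$, $\eta$ and $\xi+\eta$ lie in $[-1,1]$. So (13) applies, and (11) gives $w_n\le C(Q^n+tQ^{N-n})$. Therefore the sum of $\psi_n^2$ over these degrees is at most $C_RQ^L$ on $[-R,R]$. Also $m_N(|\lambda|>R)\le C/R^2$, by (15) with $x=1$.

Split $e^{iy\lambda}$ into its parts on and off $[-R,R]$. Cauchy–Schwarz for the first part and Bessel's inequality for the second give
$$\sum_{L<n<N-L}|z_n|^2\le C_RQ^L+C/R^2 .$$

*Degrees $n>N+L$.* For $n\ge N$ we have $0<\xi\le1$ and $\eta\le-t$. The numerators of $A_n,B_n$ in (10) are then $O(\eta^2)$, and the denominators are at least $abcQ\eta^2$. So $A_n,B_n\le C$ for $n\geq N$.

Let $\chi$ be the diagonal matrix whose entries are $0$ for $n\le N$, are $1$ for $n\ge N+L$, and are linear in between. The only nonzero entries of $[\chi,J]$ are $\pm\sqrt{A_nB_{n+1}}/L$ with $N\le n<N+L$, next to the diagonal. Hence $\|[\chi,J]\|\le C/L$.

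The unit vector $z=(z_n)$ satisfies $dz/dy=iJz$, and equals $(1,0,0,\dots)$ at $y=0$. Thus $\frac d{dy}\langle\chi z,z\rangle=i\langle[\chi,J]z,z\rangle$, and
$$\sum_{n>N+L}|z_n|^2\le\langle\chi z,z\rangle\le C|y|/L .$$

*Conclusion.* Let $N\to\infty$ and apply (16) with $g_N=e^{iy\lambda}$. This gives
$$\sum_{x\in X}|\langle e^{iy\lambda},\phi_x\rangle|^2\ge1-C_RQ^L-C/R^2-C|y|/L .$$
Let $L\to\infty$ and then $R\to\infty$. Bessel's inequality for $e^{iy\lambda}$ is thus an equality, so $e^{iy\lambda}$ lies in the closed span of the $\phi_x$. If $g\in L^2(\nu)$ is orthogonal to all $\phi_x$, the finite measure $g\nu$ therefore has zero Fourier transform, and $g=0$. ∎

## 4. Proof of the Theorem

### Reduction to $p\ge0$

Consider the maps $|\mu\rangle\otimes|\mu'\rangle\mapsto|-\mu'\rangle\otimes|-\mu\rangle$ on $\mathcal T$ and $|\mu\rangle\mapsto|-\mu\rangle$ on $\Pi$. They interchange $k_1$ and $k_2$, and by (1) they turn $K,E,F$ into $K^{-1},-F,-E$. They also interchange $p$ and $-p$ in (5), (6) and (7).

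It therefore suffices to prove two things for each $p\ge0$: that $I$ is unitary in weight $\delta-p$, and that it intertwines $E$ and $F$ between the weights $\delta-p$ and $\delta-p-1$. It intertwines $K$ by construction. For $p\geq 0$ we have
$$ab=Q^{2k_1+p},\qquad ac=Q^{p+1},\qquad bc=Q^{2k_2},\qquad abc=q^{2k_1+2k_2+2p+1}.$$

### Unitarity

By the Proposition, we need only show that $\nu_p$ is equivalent to $\omega|_{\Sigma_p}$. Its density is positive on $(-2,2)$ and its masses are nonzero. The points of $\Gamma$ are the following.

- The negative points are the $-q^{-2\sigma_j}$ with $\sigma_j>0$, because $abct=q^{2\sigma_p}$. They give the strange series.
- We have $bQ^j>1$ exactly when $j=0$ and $k_1+k_2<\frac12$. This point gives $\pi^{\rm C}_{-k_1-k_2,\delta}$.
- The points $cQ^j>1$ are the $q^{1-2k}$ with $k=-\delta-j>\frac12$ and $j\ge0$. They give all the $\pi^-_k$ in $\Pi_0$, and each of these contains the weight $\delta-p$.
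- The points $aQ^{j-p}>1$ are the $q^{1-2k}$ with $k=\delta-j>\frac12$ and $j\ge p$. They give exactly those $\pi^+_k$ in $\Pi_0$ that contain the weight $\delta-p$.

So the mass points of $\nu_p$ are exactly the discrete points of $\Sigma_p$, and $I$ is unitary.

### The action of $E$

In the $i$-th tensor factor of (5), the value of $\lambda$ is $(\operatorname{sgn}x)(q^{2k_i-1}+q^{1-2k_i})$. In that factor, therefore,
$$s(k_i+l)^2=s(-k_i-l-1)^2=\frac{(1-Qx)(1-Q^{2k_i}x)}{q^{2k_i+1}|x|}.$$
Apply $E\otimes K^{-1}+K\otimes E$ to $f_{p+1,x}$. Use this formula at $Q^px$ for $i=1$ and at $x$ for $i=2$. The signs in (5) turn $1/|x|$ into $\pm1/x$, and we obtain
$$\kappa\,\mathcal T(E)f_{p+1,x}=\frac{\sqrt{(1-abx)(1-acx)}\;f_{p,x}-q^{-1}\sqrt{(1-Qx)(1-bcx)}\;f_{p,Qx}}{x\sqrt{abc}} . \tag{17}$$

Passing from $p$ to $p+1$ replaces $a$ by $Qa$. We mark this change by a tilde, and put
$$\beta=(1-ab)(1-ac),\qquad D=\frac{bc\,(1-a\gamma)(1-a/\gamma)}{\beta}=\frac{abc\,(a+a^{-1}-\lambda)}\beta .$$
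Then
$$\tilde\nu=D\nu,\qquad \Phi(x)-\Phi(Qx)=xD\,\tilde\Phi(x),$$
$$(1-abx)(1-acx)\,w(x)=Q^{-1}(1-Qx)(1-bcx)\,w(Qx)=\beta\,\tilde w(x).$$
The identities for $\nu$ and $w$ are read off from the products, using $\theta(Qz)=-\theta(z)/z$. The identity for $\Phi$ holds termwise in (3), because
$$\prod_{j<k}(x-Q^j)-\prod_{j<k}(Qx-Q^j)=x(1-Q^k)\prod_{j<k-1}(x-Q^j),$$
and it persists under analytic continuation.

Applying $I$ to (17) now gives
$$\begin{aligned}\kappa\,I\,\mathcal T(E)f_{p+1,x}&=\sqrt{\frac{\beta}{abc}}\;D\,\tilde\phi_x\sqrt{\frac{d\nu}{d\omega}}\ |\delta-p\rangle\\ &=\sqrt{a+a^{-1}-\lambda}\;\tilde\phi_x\sqrt{\frac{d\tilde\nu}{d\omega}}\ |\delta-p\rangle .\end{aligned}$$
By (6), $\sqrt{a+a^{-1}-\lambda}=s(\delta-p-1)$. So the right side is $\kappa\,\Pi(E)If_{p+1,x}$, as required.

### The action of $F$

The vector $\Pi(F)If_{p,x}$ is square integrable, because $\lambda\phi_{p,x}\in L^2(\nu_p)$. Using $F^*=-E$, first pointwise in $\lambda$ and then in $\mathcal T$, we get for every $x'\in X$
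$$\begin{aligned}\langle\Pi(F)If_{p,x},If_{p+1,x'}\rangle&=-\langle If_{p,x},\Pi(E)If_{p+1,x'}\rangle\\&=-\langle f_{p,x},\mathcal T(E)f_{p+1,x'}\rangle=\langle I\,\mathcal T(F)f_{p,x},If_{p+1,x'}\rangle .\end{aligned}$$
The $If_{p+1,x'}$ form an orthonormal basis of their weight space. Hence $\Pi(F)If_{p,x}=I\,\mathcal T(F)f_{p,x}$.

Since $\mathcal A$ is invariant under the generators, $I$ intertwines all of $\mathcal U_q$. ∎
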